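# Compatible complex structures on rational ruled surfaces: a short proof by elementary transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Granja and Kitchloo proved that the integrable complex structures compatible with a symplectic form on a rational ruled surface form a weakly contractible space. Their proof compares two stratified infinite-dimensional manifolds. We replace that comparison by an induction using elementary transformations of ruled surfaces. The proof needs no deformation theory, no structure theory of strata, and no information about symplectomorphism groups.

## 1. Introduction

For a symplectic manifold $(M,\omega)$, let $\mathcal J_\omega$ be the contractible space of compatible almost complex structures, and let $\mathcal I_\omega\subset\mathcal J_\omega$ be the subspace of integrable ones. All spaces of maps and tensors carry the $C^\infty$ topology.

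**Theorem 1** (Abreu–Granja–Kitchloo [AGK, Theorem 1.1]). *Let $\omega$ be any symplectic form on $S^2\times S^2$ or $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Then $\mathcal I_\omega\hookrightarrow\mathcal J_\omega$ is a weak homotopy equivalence. Equivalently, $\mathcal I_\omega$ is weakly contractible.*

### The known proof

The only earlier proof I know is that of [AGK]. It was announced in [AGK2] and adapted to one-point blow-ups in [ALP, Appendix A]. It stratifies $\mathcal J_\omega$ by the self-intersection of the most negative holomorphic sphere, and rests on five results.

1. The strata are submanifolds with tubular neighbourhoods. This is quoted from McDuff [M2], who analyses the stratification by gluing holomorphic curves.
2. Each stratum is weakly equivalent to a homogeneous space of the symplectomorphism group (Abreu [Ab], Abreu–McDuff [AM]).
3. $\mathcal I_\omega$ is a submanifold of $\mathcal J_\omega$, by a version of Kodaira–Spencer theory for compatible structures.
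4. The strata of $\mathcal I_\omega$ are weakly equivalent to the same homogeneous spaces. This uses the automorphism and isometry groups of the Hirzebruch surfaces.
5. $\mathcal I_\omega$ is transverse to the strata, by a computation in sheaf cohomology.

### What is new

We prove Theorem 1 in full without any of these five results. The new ingredient is a direct proof of the following statement, which does not mention symplectic forms.

Let $\pi:P\to\mathbb P^1$ be a holomorphic $\mathbb P^1$-bundle. Let $\mathcal X=\mathcal X(P)$ be the space of almost complex structures on $P$ that agree with the given one on the fibres and make $\pi$ holomorphic. Let $\mathcal Y\subset\mathcal X$ consist of the integrable ones. A *$J$-section* is a $J$-holomorphic section of $\pi$, and its *square* is its self-intersection number. The squares of all smooth sections have the same parity, which we call the parity of $P$. For an integer $n$ of this parity, put
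$$\mathcal X_n=\{J\in\mathcal X:\ \text{every $J$-section has square}\ \ge -n\},\qquad \mathcal Y_n=\mathcal X_n\cap\mathcal Y .$$

**Theorem 2.** *For $n\ge0$, the inclusion $\mathcal Y_n\hookrightarrow\mathcal X_n$ is a weak homotopy equivalence.*

The idea is as follows. Fix a fibre, and choose a point of it that lies on no section of square $-n$. The elementary transformation at that point lowers $n$ by one. The permitted points form the whole sphere when $J\in\mathcal X_{n-2}$, and a punctured sphere otherwise. Since a punctured sphere is contractible, case $n$ follows from cases $n-1$ and $n-2$.

Section 3 carries out this induction. Section 4 constructs compatible symplectic forms and completes the proof of Theorem 2. Section 5 deduces Theorem 1 by Moser's argument. We do not revisit the cohomology computations that [AGK] gives as applications.

### Borrowed ideas

Letting the symplectic form vary follows Kronheimer and McDuff; see [M3]. Averaging holomorphic curves to obtain forms goes back to Gromov [Gr] and was developed by Taubes [Ta]. For a single $J$, the existence statement in Proposition 5 is due to Li and Zhang [LZ], and a version for taming forms is in [M3]. We prove it directly. Elementary transformations are classical. Pinsonnault [Pi] used their symplectic counterpart to compare blow-ups of the two ruled surfaces.

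## 2. Notation and standard facts

Write $I$ for the complex structure of $P$, $P_z$ for the fibre over $z$, $F$ for the fibre class, and $V=\ker d\pi$. Fix an area form $\sigma$ of total area one on $\mathbb P^1$.

The elements of $\mathcal X$ are the tensors $J=I+a\circ d\pi$, where $a$ assigns to each $\xi\in T_z\mathbb P^1$ a vector field $a(\xi)$ on $P_z$, complex antilinearly in $\xi$. In local holomorphic coordinates $(z,w)$, the bundle $T^{0,1}_J$ is spanned by $\partial_{\bar w}$ and $\partial_{\bar z}+\alpha\,\partial_w$, where $\alpha$ is the coefficient of $a$ up to a constant factor. Their bracket is $(\partial_{\bar w}\alpha)\,\partial_w$. Hence

> $J$ is integrable if and only if every vector field $a(\xi)$ is holomorphic.

In particular, $\mathcal X$ is a metrizable affine space and $\mathcal Y$ is an affine subspace.

Identify $H^2(P;\mathbb R)$ with $H_2(P;\mathbb R)$. For $\kappa\in\mathbb R$, let $H_\kappa$ be the unique class with $H_\kappa\cdot F=1$ and $H_\kappa^2=\kappa$. A section of square $k$ has class $H_k$, and
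$$H_\kappa\cdot H_\mu=\tfrac12(\kappa+\mu),\qquad H_\kappa+cF=H_{\kappa+2c}.$$

For $J\in\mathcal X$, the form $\pi^*\sigma$ is $J$-invariant, and $\pi^*\sigma(x,Jx)\ge0$ with equality only for $x\in V$. This gives Thurston's observation [Th]:

**(T)** If a closed 2-form $\tau$ is positive on the fibres, then $\tau+C\pi^*\sigma$ tames $J$ for all large $C$. The bound on $C$ is uniform on compact sets of pairs $(\tau,J)$.

So the basic theory of holomorphic spheres [Gr, MS] applies to every $J\in\mathcal X$. We use four facts from it.

**(F1) Positivity of intersections** [MS, §2.6]. Distinct $J$-sections satisfy $S\cdot S'\ge0$, with equality only if they are disjoint.

**(F2) Compactness** [MS, Chapter 5]. Let $J_i\to J$ in $\mathcal X$, and let $S_i$ be $J_i$-sections of square $k$. A subsequence converges to the union of a $J$-section of square $k-2r$ and $r\ge0$ fibres, counted with multiplicity. If $r=0$, the sections converge in $C^\infty$.

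Indeed, every stable $J$-curve in class $H_k$ has this form, because it projects holomorphically to $\mathbb P^1$ with degree one.

**(F3) Existence** [MS, Chapter 7]. Let $k\ge-1$ have the parity of $P$. Any $k+1$ points of $P$ lie on the union of a $J$-section of square $k-2r$ and $r$ fibres, for some $r\ge0$.

This holds because the genus zero Gromov–Witten invariant of $H_k$ with $k+1$ point constraints is $1$. To compute it, move along a segment in $\mathcal X$ to a structure isomorphic to the Hirzebruch surface $\mathbb F_0$ or $\mathbb F_1$. There the linear system $|H_k|$ has dimension $k+1$, and its unique member through $k+1$ general points is a smooth regular sphere.

**(F4) Automatic regularity** [HLS]. An embedded holomorphic sphere of nonnegative square in an almost complex 4-manifold is regular, and remains so when constrained to pass through any one of its points. Consequently, a $J$-section of nonnegative square belongs to a smooth family of $J$-sections $(S_x)_{x\in\mathbb R^d}$ whose evaluation map $\mathbb R^d\times\mathbb P^1\to P$ is a submersion.

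Finally, call a subset $A\subset\mathcal X$ *good* if $A\cap\mathcal Y\hookrightarrow A$ is a weak homotopy equivalence. For any space $Q$, define good subsets of $\mathcal X\times Q$ in the same way, using $\mathcal Y\times Q$. If $A$ is good, so is $A\times Q$. We use the gluing property of weak equivalences [Ha, Corollary 4K.2]:

**(G)** Let $A=A_1\cup A_2$, with $A_1$ and $A_2$ open in $A$. If $A_1$, $A_2$ and $A_1\cap A_2$ are good, then $A$ is good.

## 3. The induction

Fix a disc $D=\{|z|\le R\}\subset\mathbb P^1$. Let $\mathcal X_n^D(P)$ be the set of $J\in\mathcal X_n(P)$ that equal $I$ outside $\pi^{-1}(D)$. This condition lets us blow up points of the fibre $P_\infty$. It is removed at the end of Section 4.

**Proposition 3.** *For every $P$ and every $n\ge-1$ of the parity of $P$, the set $\mathcal X^D_n(P)$ is good.*

*Proof.* We use induction on $n$, for all $P$ at once. For $n=-1$ the set is empty, by (F3) with $k=-1$.

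**The case $n=0$.** Fix $q\in P$ and let $J=I+a\circ d\pi\in\mathcal X_0^D$. By (F3) there is a $J$-section $S_J$ of square zero through $q$. It is unique by (F1), so it depends continuously on $J$ by (F2).

For $x\in P_z$, evaluation at $x$ maps the holomorphic vector fields on $P_z$ onto $V_x$. Choose a complex linear right inverse $L_x$ depending smoothly on $x\in P$. Define $J'=I+a'\circ d\pi$ by
$$a'(\xi)=L_x\big(a(\xi)(x)\big),\qquad \xi\in T_z\mathbb P^1,\quad x=S_J(z).$$
Then $J'$ is integrable, equals $I$ outside $\pi^{-1}(D)$, and equals $J$ at every point of $S_J$.

Thus $S_J$ is holomorphic for each structure $(1-s)J+sJ'$, and by (F1) these structures have no sections of negative square. This homotopy deforms $\mathcal X_0^D$ into its integrable part and keeps integrable structures integrable. Hence $\mathcal X_0^D$ is good.

**The inductive step.** Let $n\ge1$, and put
$$X=\mathcal X_n^D(P),\qquad U=\mathcal X_{n-2}^D(P),\qquad Z=X\setminus U .$$
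The set $U$ is good by induction. Each $J\in Z$ has a section of square $-n$, which is unique by (F1). Let $e(J)\in P_\infty$ be its value at $\infty$. No structure in $X$ has a section of smaller square, so (F2) shows that $Z$ is closed in $X$ and that $e:Z\to P_\infty$ is continuous. Set
$$W=(X\times P_\infty)\setminus\operatorname{graph}(e),\qquad W_p=\{J:(J,p)\in W\}.$$

*Step 1: each $W_p$ is good.* Let $P^p$ be the elementary transform of $P$ at $p\in P_\infty$: blow up $p$, then blow down the proper transform of $P_\infty$. In coordinates $(\zeta,w)$ centred at $p$, with $\zeta=1/z$, this is the map $(\zeta,w)\mapsto(\zeta,w/\zeta)$.

The bundles $P$ and $P^p$ agree over $\mathbb C$. So the structures that are standard outside $\pi^{-1}(D)$ are the same on both. For such a $J$, the $J$-sections are holomorphic in the usual sense near $\infty$. Proper transform is therefore a bijection between the $J$-sections of $P$ and those of $P^p$. It lowers the square by one if the section passes through $p$, and raises it by one otherwise.

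It follows that all $J$-sections of $P^p$ have square $\ge-(n-1)$ exactly when all $J$-sections of $P$ have square $\ge-n$ and none of square $-n$ passes through $p$. That is,
$$W_p=\mathcal X^D_{n-1}(P^p).$$
This identification respects integrability, so $W_p$ is good by induction.

*Step 2: $W$ is good.* Trivialize $P$ holomorphically over $\mathbb P^1\setminus\{0\}$, with fibre coordinate $w\in\mathbb C\cup\{\infty\}$. Choose a smooth function $\chi$ on $\mathbb P^1$ that is $0$ near $0$ and $1$ outside $D$. For $p\in\mathbb C$, the formula
$$g_p(z,w)=(z,\,w+\chi(z)p)$$
defines a diffeomorphism of $P$ that is holomorphic on each fibre and holomorphic outside $\pi^{-1}(D)$. The map $(J,p)\mapsto(g_p^*J,p)$ is a homeomorphism from the part of $W$ over $\mathbb C\subset P_\infty$ to $W_0\times\mathbb C$, and it respects integrability.

So the parts of $W$ over $\mathbb C$ and over $\mathbb C\setminus\{0\}$ are good. Replacing $w$ by $1/w$ shows that the part over $P_\infty\setminus\{0\}$ is good. By (G), $W$ is good.

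*Step 3: $X$ is good.* Identify $P_\infty$ with the unit sphere in $\mathbb R^3$. By Tietze's theorem, extend $e$ to a continuous map $\tilde e:X\to\mathbb R^3$. Let
$$T=(X\times\mathbb R^3)\setminus\{(J,\,t\,e(J)):J\in Z,\ t\ge0\}.$$
The fibre of $T$ over $J$ is either $\mathbb R^3$ or the complement of the ray through $e(J)$. In both cases it is star-shaped about $-\tilde e(J)$. Thus $T$ deformation retracts onto the graph of $-\tilde e$ without moving $J$, and it suffices to show that $T$ is good.

Now $T$ is the union of the two open subsets
$$U\times\mathbb R^3\qquad\text{and}\qquad\{(J,x)\in T:x\neq0\}\cong W\times(0,\infty),$$
whose intersection is $U\times(\mathbb R^3\setminus\{0\})$. All three sets are good, so $T$ is good by (G). ∎

## 4. Compatible forms

Let $\tau$ be a closed 2-form on $P$ that is positive on the fibres. Then $TP=V\oplus V^\tau$, where $V^\tau$ is the $\tau$-orthogonal complement of $V$. Both summands have rank two, so $\tau$ is invariant under $J\in\mathcal X$ if and only if $J$ preserves $V^\tau$. Exactly one $J\in\mathcal X$ does so, and we call it $J_\tau$. It depends continuously on $\tau$. If $\tau\wedge\tau>0$, then $\tau$ is compatible with $J_\tau$.

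**Lemma 4.** *There are 1-forms $\beta_J$ vanishing on $V$ and depending continuously on $J\in\mathcal X$, such that $\tau+d\beta_J$ is $J$-invariant and $\beta_{J_\tau}=0$.*

*Proof.* A 1-form $\beta$ vanishing on $V$ assigns to each $\xi\in T_z\mathbb P^1$ a function $\beta(\xi)$ on $P_z$. For a function $f$ on $P_z$, let $v_f$ be its Hamiltonian vector field, defined by $\tau(v_f,\cdot)=df$ on $P_z$. Let $h(\xi)$ be the lift of $\xi$ to $V^\tau$.

The form $d\beta$ vanishes on the fibres, and $d\beta(h(\xi),\cdot)=-d(\beta(\xi))$ on $V$. So the lift of $\xi$ to $V^{\tau+d\beta}$ is $h(\xi)+v_{\beta(\xi)}$. Write $J=J_\tau+c\circ d\pi$. Then $J$ preserves $V^{\tau+d\beta}$ exactly when
$$c(\xi)=v_{\beta(i\xi)}-I\,v_{\beta(\xi)}\qquad\text{for all }\xi .$$
Both sides are antilinear in $\xi$, so it suffices to solve this for one nonzero $\xi$ at each $z$.

Since $H^1(S^2;\mathbb R)=0$, the Hodge decomposition writes each vector field on $P_z$ uniquely as $v_g-Iv_f$, with $f$ and $g$ of mean zero. Hence there is a unique solution $\beta$ with mean zero on each fibre. It is given by the Green operators of the fibres, so it is smooth on $P$ and depends linearly and continuously on $c$. ∎

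**Proposition 5.** *Let $n\ge0$ have the parity of $P$, and let $n<\kappa\le n+2$.*

*(a) If $J\in\mathcal X$ is tamed by a symplectic form of class $H_\kappa$, then $J\in\mathcal X_n$.*

*(b) There is a continuous map $\Omega$ assigning to each $J\in\mathcal X_n$ a compatible symplectic form of class $H_\kappa$.*

*Proof.* (a) A $J$-section of square $k$ has area $(\kappa+k)/2>0$. So $k>-n-2$, and $k\ge-n$ by parity.

(b) We first construct such a form for a single $J\in\mathcal X_n$.

*A section of square between $0$ and $n$.* By (F3) there is a $J$-section of nonpositive square. Let $E$ be one of least square $-m$, so that $0\le m\le n$. Apply (F3) with $k=m$ to $m+1$ points lying in distinct fibres and off $E$. We obtain a section $S$ of square $m-2r$, together with $r$ fibres. Minimality gives $r\le m$, so one of the points lies on $S$, and $S\ne E$. Then $-r=S\cdot E\ge0$ by (F1). Thus $S$ has square $m$.

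*Averaging.* Let $(S_x)_{x\in\mathbb R^d}$ be a family containing $S$ as in (F4). Let $\nu\ge0$ be a smooth compactly supported $d$-form on $\mathbb R^d$ with integral one. Pull $\nu$ back to $\mathbb R^d\times\mathbb P^1$ and integrate along the fibres of the evaluation map. That map is a submersion, so the result is a smooth 2-form $\eta$ on $P$. It satisfies
$$\int_P\eta\wedge\gamma=\int_{\mathbb R^d}\Big(\int_{S_x}\gamma\Big)\,\nu\qquad\text{for every 2-form }\gamma .$$
Hence $\eta$ is closed and has class $H_m$. The right side vanishes when $\gamma$ is $J$-anti-invariant, and is nonnegative when $\gamma$ is $J$-invariant and semipositive. Therefore $\eta$ is $J$-invariant and semipositive.

*Adjusting the class.* Apply Lemma 4 to a Kähler form of $(P,I)$ with fibre area one, and then apply (T). This gives a $J$-compatible form $\tau$ in some class $H_\mu$. For small $\varepsilon>0$, the number $\kappa'=(1-\varepsilon)m+\varepsilon\mu$ is less than $\kappa$. The form
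$$(1-\varepsilon)\,\eta+\varepsilon\,\tau+\tfrac12(\kappa-\kappa')\,\pi^*\sigma$$
is then compatible with $J$ and has class $H_\kappa$.

*Continuity.* Apply Lemma 4 to this last form. Positivity is an open condition, so we obtain a continuous choice of compatible forms of class $H_\kappa$ on a neighbourhood of $J$. The compatible forms in a given class are a convex set. A partition of unity on $\mathcal X_n$ therefore combines the local choices into $\Omega$. ∎

**Proof of Theorem 2.** Let $B$ be a closed ball of any dimension. We must deform each map of pairs $(B,\partial B)\to(\mathcal X_n,\mathcal Y_n)$, through maps of pairs, to a map into $\mathcal Y_n$. By Proposition 3, it suffices to deform it into $\mathcal X_n^D$ for some $D$.

Take $\Omega$ from Proposition 5 with $\kappa=n+1$. By (T) there is $C>0$ such that $\Omega(J)+C\pi^*\sigma$ tames $I+c(J-I)$ for all $c\in[0,1]$ and all $J$ in the image of $B$. Choose smooth functions $\chi,\rho:\mathbb P^1\to[0,1]$ such that
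$$\chi=1\ \text{near }\infty,\qquad \rho=1\ \text{on the support of }\chi,\qquad 2C\!\int\rho\,\sigma\le1 .$$
For $s\in[0,1]$, the structure
$$J^s=I+(1-s\,\chi\circ\pi)(J-I)$$
is tamed by $\Omega(J)+C\pi^*(\rho\sigma)$. Over the support of $\chi$ this holds by the choice of $C$, and elsewhere $J^s=J$. The class of this form is $H_{\kappa'}$ with $n+1\le\kappa'\le n+2$, so $J^s\in\mathcal X_n$ by Proposition 5(a).

If $J$ is integrable, so is $J^s$, by the criterion in Section 2. Finally, $J^1=I$ over a fixed neighbourhood of $\infty$. ∎

## 5. Proof of Theorem 1

As in [AGK], we use the classification of symplectic forms on ruled surfaces [LM] to put $\omega$ in standard form. After scaling, $(M,\omega)$ is $P=\mathbb F_0$ or $P=\mathbb F_1$ with a Kähler form of class $H_\kappa$. On $\mathbb F_0$ we take the fibre to be a factor of least area, so that $\kappa\ge2$. On $\mathbb F_1$ we have $\kappa>1$. Let $n\ge0$ be the integer of the parity of $P$ with $n<\kappa\le n+2$.

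We need one more classical fact, due to Gromov and McDuff [Gr, M1]. It is stated in this form in [AM, Propositions 2.1(i) and 2.2(i)].

**(F5) Rulings.** For every $J\in\mathcal J_\omega$, the $J$-holomorphic spheres of class $F$ are the fibres of a smooth fibration of $P$ over $S^2$.

The space $\mathcal I_\omega$ contains $I$, so it is nonempty. Let $B$ be a closed ball of positive dimension, and let $(J_t)_{t\in\partial B}$ be a continuous family in $\mathcal I_\omega$. We must contract this family in $\mathcal I_\omega$. Since $\mathcal J_\omega$ is contractible, it extends to a family $(J_t)_{t\in B}$ in $\mathcal J_\omega$ with $J_0=I$. We first straighten the rulings.

**Lemma 6.** *There is a continuous family $(\phi_t)_{t\in B}$ of diffeomorphisms of $P$, with $\phi_0=\mathrm{id}$, such that $\phi_t^*J_t=I$ on $V$ for all $t$, and $\phi_t^*J_t\in\mathcal Y$ for $t\in\partial B$.*

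*Proof.* *The fibres.* Call a diffeomorphism $\phi$ of $P$ a *frame* for $J\in\mathcal J_\omega$ if each $\phi|_{P_z}$ is a $J$-holomorphic sphere of class $F$. The fibration in (F5) is a smooth bundle with structure group $PGL_2(\mathbb C)$. There are two such bundles over $S^2$, distinguished by the parity of the intersection form. So this bundle is isomorphic to $\pi$, and frames exist. Two frames for $J$ differ by an element of the group $G$ of diffeomorphisms of $P$ that map fibres biholomorphically to fibres.

Frames can be chosen continuously near any $J$. Indeed, if $\phi$ is a frame for $J$, each sphere $\phi|_{P_z}$ is regular by (F4). For $J'$ near $J$, the implicit function theorem perturbs it to a $J'$-holomorphic sphere. The perturbation is unique if the perturbing vector field is required to be small and $L^2$-orthogonal to the kernel of the linearized operator. It is then smooth in $z$ and continuous in $J'$. The perturbed spheres form a map $P\to P$ that is $C^\infty$-close to $\phi$, and hence is a frame for $J'$.

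The frames therefore form a principal $G$-bundle over $\mathcal J_\omega$. Its pullback to $B$ has a section $\phi_t$ with $\phi_0=\mathrm{id}$.

*The base.* Let $t\in\partial B$. For the complex structure $\phi_t^*J_t$, the normal bundle $P_z\times T_z\mathbb P^1$ of $P_z$ is a holomorphic line bundle of degree zero. Its holomorphic sections thus form a complex line. The constant sections are holomorphic, being derivatives of a family of holomorphic curves, so they are all the holomorphic sections. Hence $\phi_t^*J_t$ descends under $\pi$ to a complex structure $j_t$ on the base. It is positively oriented, because $\phi_t$ preserves orientation.

The positively oriented complex structures on $S^2$ form a contractible space, so we may extend $j_t$ over $B$ with $j_0$ standard. Uniformization with parameters [EE] gives a continuous family of diffeomorphisms $f_t$ of $\mathbb P^1$ with $f_t^*j_t=j_0$ and $f_0=\mathrm{id}$.

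The homomorphism $G\to\operatorname{Diff}(S^2)$ has a section near the identity, given by parallel transport along short geodesics for a $PGL_2(\mathbb C)$-connection. So $f_t$ lifts to a continuous family $\tilde f_t\in G$ with $\tilde f_0=\mathrm{id}$. Replace $\phi_t$ by $\phi_t\circ\tilde f_t$. ∎

**End of the proof of Theorem 1.** The forms $\omega_t=\phi_t^*\omega$ have class $H_\kappa$, are positive on the fibres, and satisfy $\omega_t\wedge\omega_t>0$. So $K_t:=J_{\omega_t}\in\mathcal X$ is compatible with $\omega_t$, and $K_t\in\mathcal X_n$ by Proposition 5(a). For $t\in\partial B$, the uniqueness of $J_{\omega_t}$ gives $K_t=\phi_t^*J_t\in\mathcal Y_n$.

By Theorem 2 there is a homotopy $K_{t,s}$ in $\mathcal X_n$, constant in $s$ for $t\in\partial B$, such that
$$K_{t,0}=K_t,\qquad K_{t,1}\in\mathcal Y_n\qquad\text{for all }t\in B.$$
Take $\Omega$ from Proposition 5(b). Let $(\omega_{t,s})_{s\in[0,1]}$ be the polygonal path of forms with successive vertices
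$$\omega_t,\quad\Omega(K_{t,0}),\quad\Omega(K_{t,1/N}),\quad\Omega(K_{t,2/N}),\quad\dots,\quad\Omega(K_{t,1}).$$
All these forms have class $H_\kappa$. Those on the first edge are symplectic, because both ends are compatible with $K_t$. Those on the other edges are symplectic for large $N$, by compactness of $B\times[0,1]$.

Apply Moser's argument along each edge, choosing primitives by Hodge theory for a fixed metric. This gives diffeomorphisms $\theta_{t,s}$, continuous in $(t,s)$, with
$$\theta_{t,0}=\phi_t^{-1},\qquad\theta_{t,s}^*\,\omega_{t,s}=\omega .$$

Now consider
$$B'=(\partial B\times[0,1])\cup(B\times\{1\}),$$
which is a ball with boundary $\partial B\times\{0\}$. For $(t,s)\in B'$, the structure $K_{t,s}$ is integrable and compatible with $\omega_{t,s}$. For $s=1$ this holds by construction. For $t\in\partial B$ it holds because every vertex of the path is compatible with $K_t$. Hence
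$$(t,s)\longmapsto\theta_{t,s}^*K_{t,s}$$
is a continuous map $B'\to\mathcal I_\omega$. On the boundary of $B'$ it is the given family $(J_t)_{t\in\partial B}$.

Thus every sphere in $\mathcal I_\omega$ bounds a ball in $\mathcal I_\omega$, and $\mathcal I_\omega$ is weakly contractible. ∎

**Remark.** The proof also gives the version for $\omega$-tame structures noted in [AGK]. The tame almost complex structures form a contractible space, and (F5) holds for them, so Lemma 6 is unchanged. Only the choice of $K_t$ differs. The elements of $\mathcal X$ tamed by $\omega_t$ form a convex set containing $J_{\omega_t}$, and taming is an open condition. So the boundary family $\phi_t^*J_t$ extends to a family $K_t\in\mathcal X$ tamed by $\omega_t$. The rest of the argument applies with taming in place of compatibility.
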